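\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sq}[1]{|#1|_{\square}}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{Dimension-free bounds on the best rank-one approximation ratio of real symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
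We determine, up to absolute constants, the smallest ratio of the spectral and Frobenius norms of a real symmetric tensor of order $d$ in dimension $n$, as soon as $d$ exceeds a fixed polynomial in $n$. The ratio equals $2^{-d/2}\binom{d+n/2-1}{d}^{-1/2}$ times a number between $\sqrt2$ and $6$, and between $\sqrt2$ and $\sqrt3$ if $n$ is even. Thus, in this range, the whole factor $\sqrt{n\ln d}$ can be deleted from the upper bound of Kozhasov and Tonelli-Cueto. Known constructions of bounded spherical harmonics remove $\ln d$, but with constants depending on $n$. Our tensors are sums of flat, sheared beams that almost tile the sphere.
\end{abstract}

\section{Introduction}

The simplest way to compress a tensor is to replace it with a closest tensor of rank one. How much can be lost in this step is governed by the ratio of two norms.

Let $\Sym^d(\R^n)$ be the space of real symmetric tensors $T=(t_{i_1\dots i_d})$ of order $d$ and dimension $n$. The \emph{Frobenius norm} $\|T\|$ is the Euclidean norm of the array of entries, and the \emph{spectral norm} is
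\[
\|T\|_\infty\ :=\ \max_{|x^1|=\dots=|x^d|=1}|\langle T,x^1\otimes\dots\otimes x^d\rangle|.
\]
The squared relative distance from $T$ to the rank-one tensors is $1-\|T\|_\infty^2/\|T\|^2$. The worst case is therefore described by \emph{the best rank-one approximation ratio} \cite{Qi},
\begin{equation}
\A(\Sym^d(\R^n))\ :=\ \min_{0\ne T\in\Sym^d(\R^n)}\frac{\|T\|_\infty}{\|T\|}.
\end{equation}
We will compare it with $w_{d,n}^{-1/2}$, where
\begin{equation}\label{eq:w}
w_{d,n}\ :=\ 2^d\binom{d+\frac n2-1}{d}\ =\ \frac{n(n+2)\cdots(n+2d-2)}{d!}.
\end{equation}

\subsection{Known bounds}

Agrachev, Kozhasov and Uschmajew \cite{AKU} computed the ratio for $n=2$ and for $d=n=3$. For all $d\ge3$ and $n\ge2$, Kozhasov and Tonelli-Cueto \cite[Thm.~1.2]{KT} proved that
\begin{equation}\label{eq:KT}
\max\left\{\frac1{2^{\frac d2}}\binom{d+n-1}{d}^{-\frac12},\ \frac1{n^{\frac{d-1}2}}\right\}\ \le\ \A(\Sym^d(\R^n))\ \le\ \frac{6\sqrt{n\ln d}}{\sqrt{w_{d,n}}}.
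\end{equation}
This gives the order of magnitude for fixed $d$; see also \cite{Cao}. For fixed $n$ the two sides differ by a factor of order $d^{n/4}\sqrt{\ln d}$.

The upper bound in \eqref{eq:KT} comes from a random harmonic form. The tensor of a harmonic form $h$ has Frobenius norm $\sqrt{w_{d,n}}\,\|h\|_{L^2}$, where the sphere carries its uniform probability measure \cite[Lemma~2.1]{KT}. Hence uniformly bounded, $L^2$-normalized spherical harmonics yield
\begin{equation}\label{eq:Cn}
\A(\Sym^d(\R^n))\ \le\ C_n\,w_{d,n}^{-1/2}
\end{equation}
with $C_n$ depending on $n$. Such harmonics were found for even $n$ by Ryll and Wojtaszczyk \cite{RW}. Recently He, Wang, Zhang and Zhu \cite{HWZZ} constructed entire orthonormal bases of them for every $n\ge4$. Independently, Dai and Ran \cite{DR} did so for even $n$, and for sums of two harmonic spaces when $n$ is odd. In all these results the constants depend on the dimension.

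\subsection{Tensors of large order}

Some dependence on $n$ in \eqref{eq:Cn} is unavoidable: for fixed $d$, the bounds \eqref{eq:KT} show that $\sqrt{w_{d,n}}\,\A(\Sym^d(\R^n))$ grows like $\sqrt n$. Our main theorem says that this growth disappears completely once the order is polynomially large in the dimension.

\begin{theo}\label{thm:main}
There is an absolute constant $C_0$ such that for all $n\ge2$ and $d\ge C_0n^{11}$,
\begin{equation}\label{eq:main}
\frac{\sqrt2}{2^{\frac d2}}\binom{d+\frac n2-1}{d}^{-\frac12}\ \le\ \A(\Sym^d(\R^n))\ \le\ \frac{6}{2^{\frac d2}}\binom{d+\frac n2-1}{d}^{-\frac12}.
\end{equation}
If $n$ is even, then $6$ can be replaced with $\sqrt3$. In particular, in the same range,
\begin{equation}\label{eq:asymptotic}
\sqrt{\frac{\Gamma(\frac n2)}{2^dd^{\frac n2-1}}}\ \le\ \A(\Sym^d(\R^n))\ \le\ 7\sqrt{\frac{\Gamma(\frac n2)}{2^dd^{\frac n2-1}}}.
\end{equation}
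\end{theo}

In every even dimension the ratio is thus known within the factor $\sqrt{3/2}<1.23$. The lower bound is short, and it is an equality for $n=2$. The main contribution is the upper bound.

Its proof, like other constructions of bounded polynomials \cite{Bourgain,DR,HWZZ}, adds up many \emph{beams}, that is, forms concentrated near great circles. The standard beam $(x_1+ix_2)^d$ has a Gaussian profile in each of the $n-2$ transverse directions, so keeping such beams apart costs a constant factor per direction. We construct a beam that fills a box and has almost constant modulus in all but two transverse directions. The price is that the box is sheared as it travels along the circle. However, the shear is unipotent, and so the lattice translates of the box form a tiling at every moment. Only the two exceptional directions cost a constant.

\subsection{Tensors of arbitrary order}

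Without a restriction on $d$ we obtain the following bounds.

\begin{theo}\label{thm:all}
There is an absolute constant $C_1$ such that for all $d\ge3$ and $n\ge2$,
\begin{equation}\label{eq:all}
\sqrt{2+\frac{n-2}{d}}\ \le\ \sqrt{w_{d,n}}\ \A(\Sym^d(\R^n))\ \le\ C_1\sqrt{n\ln\min\{n,d\}}.
\end{equation}
\end{theo}

\begin{remark}
By \eqref{eq:all}, a dimension-free upper bound can hold only if $d$ is at least of order $n$. So the optimal exponent in the hypothesis of Theorem~\ref{thm:main} lies between $1$ and $11$. We do not determine it, nor the exact order of magnitude for all $d<C_0n^{11}$. The construction uses complex coordinates together with their conjugates, and it gives no bound for complex tensors.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes the notation and collects the tools. The upper bound in \eqref{eq:main} is proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:large} estimates $w_{d,n}$ and completes the proofs of both theorems. A computation with a theta function is left to the appendix.

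\section{Preliminaries}\label{sec:prelim}

In this section and the next one, $d$ is larger than a suitable absolute constant, and $k$ is an integer with
\[
0\ \le\ k\ \le\ d^{1/11}.
\]
The symbol $o(1)$ refers to $d\to\infty$ and is uniform in $k$ and in all other data. The constant $C$ and the constants in $O(\cdot)$ are absolute.

\subsection{Symmetric tensors and forms}

We identify $T$ with the form $f(x)=\langle T,x\otimes\dots\otimes x\rangle=\sum_{|\nu|=d}f_\nu x^\nu$. Banach's theorem \cite{Banach} states that $\|T\|_\infty=\|f\|_\infty:=\max_{x\in\R^n,|x|=1}|f(x)|$. The Frobenius norm becomes the \emph{Bombieri--Weyl norm},
\[
\|f\|^2\ =\ \sum_{|\nu|=d}\frac{\nu!}{d!}|f_\nu|^2.
\]
We use both norms also for forms on $\R^n$ with complex coefficients. The Bombieri--Weyl norm is invariant under unitary changes of variables. It satisfies $\|Lf\|\le\|L\|\|f\|$ for linear $L$, because symmetrization of tensors is an orthogonal projection.

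On $\R^{2k+2}=\CC\times\CC^k$ we use the coordinates $u=x_1+ix_2$ and $z_j=x_{2j+1}+ix_{2j+2}$. By unitary invariance, the monomials of degree $d$ in $u,\bar u,z,\bar z$ are orthogonal, and
\begin{equation}\label{eq:monomials}
\|u^p\bar u^qz^\nu\bar z^{\nu'}\|^2\ =\ 2^d\,\frac{p!\,q!\,\nu!\,\nu'!}{d!}.
\end{equation}
We also need the auxiliary norm $\M$ defined by
\begin{equation}\label{eq:M}
\M(f)^2\ :=\ \|x_1f\|^2+\|x_2f\|^2\ =\ \sum_{|\nu|=d}\frac{\nu_1+\nu_2+2}{d+1}\,\frac{\nu!}{d!}|f_\nu|^2.
\end{equation}
Given finitely many forms $f_j$ of the same degree, there are signs and phases such that
\begin{equation}\label{eq:signs}
\Big\|\sum_j\pm f_j\Big\|^2\ \ge\ \sum_j\|f_j\|^2,\qquad
\M\Big(\sum_j\re(e^{i\phi_j}f_j)\Big)^2\ \ge\ \frac12\sum_j\M(f_j)^2.
\end{equation}
Indeed, in each case the right side is the average of the left side over all choices.

\subsection{A theta function}

Put $\kappa:=1.498$. The function in the next lemma is the theta function of the hexagonal lattice, known in physics as the triangular Abrikosov vortex lattice \cite{KRA}. The numerical bound is checked in the appendix.

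\begin{lem}\label{lem:theta}
There is an entire function $\theta$ on $\CC$ such that $|\theta(\xi)|^2e^{-|\xi|^2}$ is periodic with respect to a lattice, is at most $1$, and has mean value $1/\kappa$.
\end{lem}

\subsection{Random cells in projective space}

We equip $\CC\mathbb P^k$ with the metric $\dist([x],[x'])=|x\wedge x'|/(|x||x'|)$, the sine of the Fubini--Study angle, and with the unitarily invariant probability measure $\mu$. A ball of radius $t\in(0,1]$ has measure $t^{2k}$. In the chart $v=z/u$ around $p_0:=[1:0]$,
\begin{equation}\label{eq:density}
\mathrm d\mu\ =\ \frac{k!}{\pi^k}(1+|v|^2)^{-k-1}\,\mathrm dv\ \le\ \frac{k!}{\pi^k}\,\mathrm dv.
\end{equation}
Set
\[
\delta:=d^{-0.15},\qquad t_0:=d^{-0.11},
\]
and note that $kt_0=o(1)$. We use a random partition by balls, a standard device in metric geometry (see, e.g., \cite{CKR}). Let $p_1,\dots,p_{d^k}$ be independent points with law $\mu$. For $0\le t<1$ define the open sets
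\[
\Omega_j(t)\ :=\ \{p:\ \dist(p,p_j)<(1-t)\delta,\ \ \dist(p,p_m)>(1+t)\delta\ \text{ for }1\le m<j\}.
\]

\begin{lem}\label{lem:cells}
The sets $\Omega_j(0)$ are pairwise disjoint. A point at distance at most $t'\delta$ from a point of $\Omega_j(t+t')$ lies in $\Omega_j(t)$. Moreover,
\[
\E\sum_j\mu(\Omega_j(t))\ \ge\ (1-o(1))\left(\frac{1-t}{1+t}\right)^{2k}.
\]
\end{lem}

\begin{proof}
The first two claims follow from the definition and the triangle inequality. The last one is trivial for $k=0$. For $k\ge1$ put $q=((1+t)\delta)^{2k}$. A given point lies in $\Omega_j(t)$ with probability $((1-t)\delta)^{2k}(1-q)^{j-1}$. Sum over $j$ and use $(1-q)^{d^k}\le\exp(-d^{0.7k})$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We first construct one beam (Proposition~\ref{prop:beam}), then fill a cell with its copies (Proposition~\ref{prop:cell}), and finally add up the cells (Propositions~\ref{prop:even} and~\ref{prop:odd}). In Subsections~\ref{sub:cut}--\ref{sub:beam} we assume $k\ge1$. With $\ell:=\ln d$, the parameters are
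\begin{gather*}
a:=\sqrt k\,\ell^3,\qquad \sigma:=\sqrt k\,\ell^4,\qquad R:=k\ell^6,\qquad b:=k^2\ell^7,\\
\varrho:=d^{0.24},\qquad D:=\lfloor d^{0.7}\rfloor,\qquad \varepsilon:=d^{-2k-2}.
\end{gather*}
Since $5/22<0.24$, we have $12\sqrt k\,b\le\varrho$. For $\xi\in\CC$ write $\sq\xi:=\max\{|\re\xi|,|\im\xi|\}$. We consider the box
\[
E\ :=\ \{\alpha\in\CC^k:\ \sq{\alpha_1}<a,\ \ \sq{\alpha_j}<b\ \text{ for }2\le j\le k\},
\]
of volume $V:=(2a)^2(2b)^{2k-2}$, and the nilpotent shift $N(\alpha_1,\dots,\alpha_k):=(\alpha_2,\dots,\alpha_k,0)$.

\subsection{Two entire cut-off functions}\label{sub:cut}

\begin{lem}\label{lem:Theta}
There is an entire function $\Theta$ such that $\vartheta(\xi):=|\Theta(\xi)|e^{-|\xi|^2/2}$ satisfies
\begin{enumerate}
\item[(i)] $\vartheta\le1+o(1)$ on $\CC$;
\item[(ii)] $\vartheta(\xi)\le2\exp(-|\xi|^2/(4\ell^2))$ if $\sq\xi\ge a$;
\item[(iii)] $\int_{\sq\xi<a}\vartheta^2\ge(1-o(1))(2a)^2/\kappa$.
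\end{enumerate}
\end{lem}

\begin{lem}\label{lem:chi}
There is an entire function $\chi$ such that for real $x,y$,
\begin{enumerate}
\item[(i)] $|\chi(x+iy)|\le1+1/d$ if $|y|\le a$;
\item[(ii)] $|\chi(x+iy)|\le\exp\big(y^2/\sigma^2-(|x|-b+2R)_+^2/(2\sigma^2)\big)$;
\item[(iii)] $\int_{-b}^b|\chi(x)|^2\,\mathrm dx\ge2b\,\big(1-O(1/(k\ell))\big)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
Let $c:\CC\to[0,1]$ be $(\ell/a)$-Lipschitz, equal to $1$ for $\sq\xi\le a(1-2/\ell)$ and to $0$ for $\sq\xi\ge a(1-1/\ell)$. With $\theta$ from Lemma~\ref{lem:theta} and $\mathrm dv$ the area measure, put
\[
\Theta(\xi)\ :=\ \frac1\pi\int_\CC e^{\xi\bar v-|v|^2}c(v)\theta(v)\,\mathrm dv.
\]
Without the factor $c(v)$ this integral reproduces $\theta(\xi)$, by the mean value property. Also,
\[
e^{-|\xi|^2/2}\,\big|e^{\xi\bar v-|v|^2}\theta(v)\big|\ \le\ e^{-|\xi-v|^2/2}.
\]
Hence $|\Theta(\xi)-c(\xi)\theta(\xi)|e^{-|\xi|^2/2}=O(\ell/a)=o(1)$. This gives (i), and also (iii) because $a\to\infty$. If $\sq\xi\ge a$, the distance from $\xi$ to the support of $c$ is at least $\sq\xi/\ell\ge|\xi|/(\sqrt2\,\ell)$. So (ii) follows from $\frac1\pi\int_{|v|\ge t}e^{-|v|^2/2}\,\mathrm dv=2e^{-t^2/2}$.
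\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
Let $\varphi$ be the standard Gaussian density and $\Phi(\xi)=\int_{-\infty}^0\varphi(\xi+t)\,\mathrm dt$ its distribution function, which is entire. Put
\[
\chi(\xi)\ :=\ \Phi\Big(\frac{b-2R+\xi}{\sigma}\Big)\,\Phi\Big(\frac{b-2R-\xi}{\sigma}\Big).
\]
We have $|\Phi(x+iy)|\le e^{y^2/2}\Phi(x)$, and $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$. This proves (ii). For real $x$ with $|x|\le b-3R$ we get $\chi(x)\ge(1-e^{-k\ell^4/2})^2$. Since $R/b=1/(k\ell)$, (iii) follows.

For $|y|\le1/\ell$, integration along a vertical segment gives $|\Phi(x+iy)|\le\Phi(x)+2\varphi(x)/\ell$. The Mills ratio $(1-\Phi(x))/\varphi(x)$ decreases on $\R$ and is at least $x/(1+x^2)$. Thus it is at least $2/\ell$ for $x\le\ell/4$, and there $|\Phi(x+iy)|\le1$. For $x>\ell/4$ we have $|\Phi(x+iy)|\le1+e^{-\ell^2/32}$. As $a/\sigma=1/\ell$, this proves (i).
\end{proof}

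\subsection{The model function}

For $(\zeta,\eta,s)\in\CC^k\times\CC^k\times\CC$ define polynomials $\alpha_j$, $\beta_j$ and $Q$ by
\[
\alpha:=(I+sN)^{-1}\zeta,\qquad \beta_1:=0,\quad\beta_{j+1}:=\eta_j-s\beta_j,\qquad Q:=\sum_{j=1}^{k-1}\eta_j\alpha_{j+1}.
\]
The model of our beam is the entire function
\begin{equation}\label{eq:Psi}
\Psi(\zeta,\eta,s)\ :=\ e^{Q}\,\Theta(\alpha_1)\prod_{j=2}^k\chi\Big(\frac{\alpha_j+\beta_j}2\Big)\chi\Big(\frac{\alpha_j-\beta_j}{2i}\Big).
\end{equation}
Points of the real sphere will correspond to points of
\[
\mathcal R\ :=\ \{(\zeta,\eta,s):\ |s|=1,\ \eta=s\bar\zeta\}.
\]
The following identities are the heart of the construction. The first one says that on $\mathcal R$ the factor $e^Q$ cancels the Gaussian weight in all complex directions but one.

\begin{lem}\label{lem:identities}
On $\mathcal R$ we have
\[
|\zeta|^2-2\re Q=|\alpha_1|^2\qquad\text{and}\qquad\bar\alpha_j-\beta_j=(-s)^{j-1}\bar\alpha_1\quad(1\le j\le k).
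\]
\end{lem}

\begin{lem}\label{lem:model}
On $\mathcal R$ the function $\psi:=|\Psi|e^{-|\zeta|^2/2}$ satisfies
\begin{enumerate}
\item[(i)] $\psi\le1+o(1)$;
\item[(ii)] $\psi\le e^{-k\ell^3}$ if $\alpha\notin E$;
\item[(iii)] $\psi\le\exp(-d^{-0.2}|\zeta|^2)$ if $|\zeta|\ge\varrho$.
\end{enumerate}
Moreover, for all $\zeta,\eta\in\CC^k$ and $|s|\le(1+1/k)^2$,
\begin{equation}\label{eq:growth}
|\Psi(\zeta,\eta,s)|\ \le\ 2\exp\big(Ck(|\zeta|^2+|\eta|^2)\big).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:identities}]
With $\alpha_{k+1}:=0$ we have $\alpha_j=\zeta_j-s\alpha_{j+1}$. On $\mathcal R$ this gives
\[
|\alpha_j|^2-|\alpha_{j+1}|^2\ =\ |\zeta_j|^2-2\re(\eta_j\alpha_{j+1}),
\]
and the sum over $j$ telescopes. Next, $\eta_j=s\bar\zeta_j=s\bar\alpha_j+\bar\alpha_{j+1}$, so $\bar\alpha_{j+1}-\beta_{j+1}=-s(\bar\alpha_j-\beta_j)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
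By Lemma~\ref{lem:identities}, $\psi$ is the product of $\vartheta(\alpha_1)$ and the moduli of the $2k-2$ values of $\chi$ in \eqref{eq:Psi}. The arguments of $\chi$ are at distance $|\alpha_1|/2$ from $\re\alpha_j$ and $\im\alpha_j$, respectively. Put $W:=\vartheta(\alpha_1)\exp(|\alpha_1|^2/(2\ell^8))$. Lemma~\ref{lem:chi}(ii) gives $\psi\le W$ and, for every $j\ge2$,
\begin{equation}\label{eq:psi}
\psi\ \le\ W\exp\Big(-\frac{(\sq{\alpha_j}-|\alpha_1|/2-b+2R)_+^2}{2\sigma^2}\Big).
\end{equation}
By Lemma~\ref{lem:Theta} we always have $W\le e^k$, and
\begin{equation}\label{eq:W}
W\ \le\ e^{-|\alpha_1|^2/(5\ell^2)}\ \le\ e^{-k\ell^4/5}\qquad\text{if }\sq{\alpha_1}\ge a.
\end{equation}
This proves (i) and (ii) when $\sq{\alpha_1}\ge a$. Suppose that $\sq{\alpha_1}<a$, so that $|\alpha_1|/2<a\le R$. Then Lemma~\ref{lem:chi}(i) yields $\psi\le(1+o(1))(1+1/d)^{2k}$, which is (i). If in addition $\alpha\notin E$, then $\sq{\alpha_j}\ge b$ for some $j\ge2$, and \eqref{eq:psi} gives $\psi\le e^{k-R^2/(2\sigma^2)}=e^{k-k\ell^4/2}$. This proves (ii).

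For (iii), let $m:=\max_{1\le j\le k}\sq{\alpha_j}$. Then $|\zeta|\le2|\alpha|\le3\sqrt k\,m$, and so $m\ge4b$. If $|\alpha_1|\ge m/2$, then \eqref{eq:W} gives $\psi\le e^{-m^2/(20\ell^2)}$. Otherwise $m=\sq{\alpha_j}$ for some $j\ge2$, and \eqref{eq:psi} gives $\psi\le e^{k-m^2/(8\sigma^2)}$. In both cases
\[
\psi\ \le\ e^{-m^2/(9\sigma^2)}\ \le\ e^{-|\zeta|^2/(81k\sigma^2)},
\]
and $81k\sigma^2=81k^2\ell^8\le d^{0.2}$.

Finally, let $|s|\le(1+1/k)^2$. Then $|s|^j\le e^2$ for $0\le j\le k$. Therefore $|\alpha_j|\le e^2\sqrt k|\zeta|$, $|\beta_j|\le e^2\sqrt k|\eta|$ and $|Q|\le e^2k|\zeta||\eta|$. Now \eqref{eq:growth} follows from $|\Theta(\xi)|\le2e^{|\xi|^2/2}$, $|\chi(\xi)|\le e^{|\xi|^2/\sigma^2}$ and $\sigma^2\ge k$.
\end{proof}

\subsection{A flat beam}\label{sub:beam}

We now turn $\Psi$ into a form concentrated on the tube
\[
\mathcal T\ :=\ \big\{(u,z)\in\mathbb S^{2k+1}:\ \sqrt d\,z=u\alpha+\bar uN\alpha\ \text{ for some }\alpha\in E\big\}.
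\]
On $\mathcal T$ we have $u\neq0$ and
\begin{equation}\label{eq:radius}
\dist([u:z],p_0)\ \le\ |z/u|\ \le\ 3\sqrt k\,b/\sqrt d\ <\ d^{-0.26}\ =\ t_0\delta.
\end{equation}

\begin{prop}\label{prop:beam}
There is a form $B$ of degree $d$ on $\R^{2k+2}$, with complex coefficients, such that
\begin{enumerate}
\item[(i)] $\|B\|_\infty\le1+o(1)$, and $|B|\le\varepsilon$ on $\mathbb S^{2k+1}\setminus\mathcal T$;
\item[(ii)] $\|B\|^2\ge(1-o(1))\,2^dV/(\kappa\pi^k)$, and $\M(B)\ge(1-o(1))\|B\|$.
\end{enumerate}
\end{prop}

\begin{proof}
Expand $\Psi(\tau\zeta,\tau\eta,\tau^2s)=\sum_{l\ge0}\tau^l\Psi_l(\zeta,\eta,s)$. Each $\Psi_l$ is a polynomial of total degree at most $l$. Put $P:=\sum_{l\le D}\Psi_l$ and
\[
B(u,z)\ :=\ u^d\,P\Big(\frac{\sqrt d\,z}{u},\ \frac{\sqrt d\,\bar z}{u},\ \frac{\bar u}{u}\Big).
\]
This is a form of degree $d$ divisible by $u^{d-D}$. In particular, \eqref{eq:M} gives $\M(B)^2\ge(1-D/d)\|B\|^2$.

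We need three estimates for $P$. First, let $|\zeta|,|\eta|\le\varrho$ and $|s|\le1$. Cauchy's inequality on the circle $|\tau|=1+1/k$, together with \eqref{eq:growth}, gives
\begin{equation}\label{eq:P1}
|\Psi-P|\ \le\ 2k\exp\Big(8Ck\varrho^2-\frac D{2k}\Big)\ \le\ e^{-\sqrt d},
\end{equation}
since $k\varrho^2\le d^{0.58}$ and $D/k\ge d^{0.6}$. Second, for $|\tau|=1$ the map $(\zeta,\eta,s)\mapsto(\tau\zeta,\tau\eta,\tau^2s)$ preserves $\mathcal R$ and $|\zeta|$. So Cauchy's inequality on the unit circle and Lemma~\ref{lem:model}(iii) give
\begin{equation}\label{eq:P2}
|P|\,e^{-|\zeta|^2/2}\ \le\ (D+1)\exp(-d^{-0.2}|\zeta|^2)\qquad\text{on }\mathcal R\cap\{|\zeta|\ge\varrho\}.
\end{equation}
Third, by \eqref{eq:growth} and \eqref{eq:P1} we have $|P|\le e^{O(k)}$ when $|\zeta|,|\eta|,|s|\le1$. A univariate polynomial of degree at most $D$ that is bounded by $1$ on the unit disc is bounded by $|t|^D$ for $|t|\ge1$. Hence
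\begin{equation}\label{eq:P3}
|P|\ \le\ e^{O(k)}|\zeta|^D\qquad\text{on }\mathcal R\cap\{|\zeta|\ge1\}.
\end{equation}

\emph{Proof of (i).} Let $(u,z)$ be a unit vector. If $u=0$, then $B=0$. Otherwise the argument $(\zeta,\eta,s)$ of $P$ lies in $\mathcal R$, and $(u,z)\in\mathcal T$ exactly when $\alpha\in E$. Moreover,
\[
|B|=\Big(1+\frac{|\zeta|^2}d\Big)^{-\frac d2}|P|\ \le\ \exp\Big(-\frac{|\zeta|^2}2+\frac{|\zeta|^4}{4d}\Big)|P|.
\]
If $|\zeta|\le\varrho$, then $|\zeta|^4/d\le d^{-0.04}$, and \eqref{eq:P1} gives $|B|\le(1+o(1))\psi+e^{-\sqrt d}$. Here the claim follows from Lemma~\ref{lem:model}(i),(ii). If $\varrho\le|\zeta|\le d^{0.4}$, then $|\zeta|^4/d\le d^{-0.2}|\zeta|^2$, and \eqref{eq:P2} gives
\[
|B|\ \le\ (D+1)\exp(-\tfrac34d^{0.28})\ \le\ \varepsilon.
\]
Finally, $t^D(1+t^2/d)^{-d/2}$ decreases for $t\ge d^{0.4}$. So for $|\zeta|\ge d^{0.4}$, \eqref{eq:P3} gives
\[
|B|\ \le\ \exp\big(O(k)+0.4D\ell-\tfrac14d^{0.8}\big)\ \le\ \varepsilon.
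\]

\emph{Proof of (ii).} Write $P(\zeta,\eta,0)=\sum c_{\nu\nu'}\zeta^\nu\eta^{\nu'}$. We keep only the monomials of $B$ that do not contain $\bar u$. By \eqref{eq:monomials} and the inequality $d^l(d-l)!\ge d!$,
\begin{equation}\label{eq:Fock}
2^{-d}\|B\|^2\ \ge\ \sum_{\nu,\nu'}|c_{\nu\nu'}|^2\nu!\,\nu'!\ =\ \frac1{\pi^{2k}}\int_{\CC^{2k}}|P(\zeta,\eta,0)|^2e^{-|\zeta|^2-|\eta|^2}\,\mathrm d\zeta\,\mathrm d\eta.
\end{equation}
Restrict the integral to the set where $\zeta\in E$ and $|\eta-N\bar\zeta|\le\varrho/2$. There $|\zeta|,|\eta|\le\varrho$. By \eqref{eq:P1}, replacing $P$ with $\Psi$ changes the square root of the restricted, normalized integral by at most $e^{-\sqrt d}$.

For $s=0$ we have $\alpha=\zeta$, $\beta_j=\eta_{j-1}$ for $j\ge2$, and
\[
2\re Q-|\zeta|^2-|\eta|^2\ =\ -|\zeta_1|^2-|\eta-N\bar\zeta|^2.
\]
So the new integrand is
\[
\vartheta(\zeta_1)^2\,e^{-|\eta-N\bar\zeta|^2}\prod_{j=2}^k\Big|\chi\Big(\frac{\zeta_j+\eta_{j-1}}2\Big)\chi\Big(\frac{\zeta_j-\eta_{j-1}}{2i}\Big)\Big|^2.
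\]
The product is subharmonic in $\eta$. The Gaussian weight is radial about $N\bar\zeta$, and by Markov's inequality its mass on our ball is at least $\pi^k(1-4k/\varrho^2)$. Hence the restricted, normalized integral is at least
\[
\frac{1-o(1)}{\pi^k}\int_E\vartheta(\zeta_1)^2\prod_{j=2}^k|\chi(\re\zeta_j)\chi(\im\zeta_j)|^2\,\mathrm d\zeta\ \ge\ (1-o(1))\frac V{\kappa\pi^k},
\]
by part (iii) of Lemmas~\ref{lem:Theta} and~\ref{lem:chi}. Since $V\ge\pi^k$, the error $e^{-\sqrt d}$ is negligible.
\end{proof}

\subsection{Filling a cell with beams}

From now on $k=0$ is allowed again. Put
\[
K\ :=\ \frac{2^dd^k}{2\kappa\,k!}.
\]

\begin{prop}\label{prop:cell}
Let $\Omega\subset\CC\mathbb P^k$ be an open subset of the ball of radius $\delta$ about $p_0$. There is a real form $F$ of degree $d$ on $\R^{2k+2}$ such that
\begin{enumerate}
\item[(i)] $\|F\|_\infty\le1+o(1)$;
\item[(ii)] $|F(x)|\le d^k\varepsilon$ if $|x|=1$ and $\dist([x],\Omega)\ge t_0\delta$;
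\item[(iii)] $\|F\|^2\ge(1-o(1))K\mu(\Omega)$ and $\|x_2F\|^2\ge(1-o(1))\frac K2\mu(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to obtain (i), (ii) and
\begin{equation}\label{eq:MF}
\M(F)^2\ \ge\ (1-o(1))K\mu(\Omega).
\end{equation}
Indeed, the first bound in (iii) then follows from \eqref{eq:M}. The second holds for $F(x)$ or for $F(ix)$, since this substitution exchanges $\|x_1F\|$ and $\|x_2F\|$ and preserves the other properties. If $\Omega$ is empty, take $F=0$. Otherwise, for $k=0$ take $F=\re u^d$, for which $\M(F)^2\ge\|F\|^2=2^{d-1}$. Now let $k\ge1$.

\emph{The centres.} In the chart $v=z/u$ the set $\Omega$ lies in $\{|v|\le2\delta\}$, and by \eqref{eq:density} its volume is at least $\pi^k\mu(\Omega)/k!$. The lattice
\[
\Lambda\ :=\ (2a+1)\Z[i]\times\big((2b+1)\Z[i]\big)^{k-1}
\]
has covolume $V'=(1+o(1))V$. Averaging over translations, we find a set $L\subset\Omega$, contained in one translate of $d^{-1/2}\Lambda$, with
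\begin{equation}\label{eq:count}
\#L\ =\ \Big\lceil\frac{\pi^kd^k\mu(\Omega)}{k!\,V'}\Big\rceil\ \le\ d^k.
\end{equation}
For $\lambda\in L$ consider the unitary matrix
\[
g_\lambda\ :=\ \begin{pmatrix}1&-\lambda^*\\ \lambda&I\end{pmatrix}\begin{pmatrix}(1+|\lambda|^2)^{-1/2}&0\\0&(I+\lambda\lambda^*)^{-1/2}\end{pmatrix}.
\]
It sends $p_0$ to $[1:\lambda]$, and $g_\lambda-I$ has operator norm $O(\delta)$.

\emph{The tubes $g_\lambda\mathcal T$ are pairwise disjoint.} Let $(u,z)\in\mathcal T$, $v=z/u$ and $s=\bar u/u$. Then $|v|\le\delta$ and $\sqrt d\,v=(I+sN)\alpha$ with $\alpha\in E$. The point $(u',z')=g_\lambda(u,z)$ satisfies
\[
u'=\frac{1-\lambda^*v}{\sqrt{1+|\lambda|^2}}\,u,\qquad
\frac{z'}{u'}-\lambda=\frac{\big(\sqrt{1+|\lambda|^2}\,(I+\lambda\lambda^*)^{-1/2}+\lambda\lambda^*\big)v}{1-\lambda^*v}=v+O(\delta^2|v|).
\]
Thus $s':=\bar u'/u'=s+O(\delta^2)$, and
\[
\sqrt d\,(z'/u'-\lambda)\ =\ (I+s'N)\alpha+e,\qquad|e|=O(\delta^2\sqrt k\,b).
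\]
Each coordinate of $(I+s'N)^{-1}e$ has modulus at most $\sqrt k\,|e|=O(d^{-0.3}k^3\ell^7)=o(1)$. Consequently,
\begin{equation}\label{eq:tile}
\sqrt d\,z'/u'\ \in\ \sqrt d\,\lambda+(I+s'N)E',
\end{equation}
where $E'$ is the box $E$ with $a,b$ replaced by $a+\frac12,b+\frac12$.

The number $s'$ depends only on the point $(u',z')$. So if this point lay in two of the tubes, \eqref{eq:tile} would give a nonzero $\xi\in E'-E'$ with $(I+s'N)\xi\in\Lambda$. Let $j$ be the last index with $\xi_j\ne0$. The $j$th coordinate of $(I+s'N)\xi$ is $\xi_j$. But $\sq{\xi_j}$ is smaller than the spacing of $\Lambda$ in that coordinate, a contradiction.

\emph{The form.} With $B$ from Proposition~\ref{prop:beam}, put
\[
F\ :=\ \sum_{\lambda\in L}\re\big(e^{i\phi_\lambda}B\circ g_\lambda^{-1}\big),
\]
the phases being chosen as in \eqref{eq:signs}. At each point of the sphere at most one summand exceeds $\varepsilon$ in modulus, which gives (i). By \eqref{eq:radius}, none does if $\dist([x],\Omega)\ge t_0\delta$, which gives (ii). Since $\|x_j\circ g_\lambda-x_j\|=O(\delta)$,
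\[
\M(B\circ g_\lambda^{-1})\ =\ \Big(\sum_{j=1}^2\|(x_j\circ g_\lambda)B\|^2\Big)^{\frac12}\ \ge\ \M(B)-O(\delta)\|B\|\ \ge\ (1-o(1))\|B\|.
\]
By \eqref{eq:count} we conclude that
\[
\M(F)^2\ \ge\ \frac{1-o(1)}2\cdot\frac{\pi^kd^k\mu(\Omega)}{k!\,V'}\cdot\frac{2^dV}{\kappa\pi^k},
\]
which is \eqref{eq:MF}.
\end{proof}

After a unitary change of coordinates, Proposition~\ref{prop:cell} applies to each set $\Omega_j(t)$.

\subsection{Upper bound in even dimension}

\begin{prop}\label{prop:even}
For $n=2k+2$ we have $w_{d,n}\,\A(\Sym^d(\R^n))^2\le2\kappa+o(1)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cells} and $kt_0=o(1)$, we can fix the points $p_j$ so that $\sum_j\mu(\Omega_j(t_0))\ge1-o(1)$. Let $F_j$ be the form given by Proposition~\ref{prop:cell} for $\Omega_j(t_0)$, and let $f=\sum_j\pm F_j$ with signs as in \eqref{eq:signs}. Then $\|f\|^2\ge(1-o(1))K$.

If $|x|=1$ and $|F_j(x)|>d^k\varepsilon$, then $[x]\in\Omega_j(0)$. This happens for at most one $j$, so $\|f\|_\infty\le1+o(1)+d^{2k}\varepsilon=1+o(1)$. Finally, $w_{d,n}=2^d\binom{d+k}{k}=(1+o(1))\,2\kappa K$, because $k^2/d=o(1)$.
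\end{proof}

\subsection{Upper bound in odd dimension}

An even-dimensional sphere has no fibration by great circles. We tilt the forms of Proposition~\ref{prop:cell} into the extra direction by many different angles. The tilted copies all meet along the axis of rotation, and we damp them there by a linear factor. Factors vanishing where circles accumulate are also used by Dai and Ran \cite{DR}.

Put $h:=\sqrt{2\pi/d}$ and $\mathcal G:=h\Z\cap[-\frac32,\frac32]$.

\begin{prop}\label{prop:odd}
For $n=2k+3$ we have $w_{d+1,n}\,\A(\Sym^{d+1}(\R^n))^2\le31+o(1)$.
\end{prop}

The proof uses the following estimate.

\begin{lem}\label{lem:fan}
Let $0\le r\le1$, $|\gamma_0|\le\pi/2$ and $H(\phi):=r|\cos\phi|\exp(-\frac d2r^2\sin^2\phi)$. Then
\[
\sum_{\gamma\in\mathcal G}H(\gamma-\gamma_0)\ \le\ 1.1+o(1).
\]
\end{lem}

\begin{proof}
The function $H$ has period $\pi$. Over one period its integral is at most $h$ and its total variation is $2r$. The intervals $[\gamma,\gamma+h]$, $\gamma\in\mathcal G$, fit in one period, so the sum is at most $1+2r$. This settles the case $r\le1/20$.

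Let $r>1/20$. Since $|\gamma-\gamma_0|\le\frac32+\frac\pi2<\pi$, the terms with $|\gamma-\gamma_0|>d^{-1/3}$ contribute $o(1)$ in total. For $|\phi|\le d^{-1/3}$ we have $d\sin^2\phi=d\phi^2+o(1)$. Hence the other terms contribute at most $1+o(1)$ times
\[
r\sum_{m\in\Z}e^{-\pi r^2(m-\gamma_0/h)^2}\ \le\ \sum_{m\in\Z}e^{-\pi m^2/r^2}\ \le\ \sum_{m\in\Z}e^{-\pi m^2}\ <\ 1.1,
\]
where the first inequality follows from Poisson summation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
For $\gamma\in\mathcal G$ let $t_\gamma:=1-\cos\gamma+2t_0$. As $\cos\gamma>0.07$ and $\cos\gamma\,(2-\cos\gamma)\le1$, we have $t_\gamma<1$ and $(1-t_\gamma)/(1+t_\gamma)\ge(1-O(t_0))\cos^2\gamma$. By Lemma~\ref{lem:cells} we can fix the points $p_j$ so that
\begin{equation}\label{eq:totalmass}
\sum_{\gamma\in\mathcal G}\sum_j\mu(\Omega_j(t_\gamma))\ \ge\ (1-o(1))\sum_{\gamma\in\mathcal G}\cos^{4k}\gamma.
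\end{equation}
Write the points of $\R^n$ as $(x,y)\in\CC^{k+1}\times\R$. For each $j$ choose unitary coordinates $x=(u,z)$ in which $p_j=[1:0]$. In these coordinates let $F_{j,\gamma}$ be the form given by Proposition~\ref{prop:cell} for $\Omega_j(t_\gamma)$, and set
\begin{gather*}
u_\gamma:=\re u+i(\cos\gamma\,\im u+y\sin\gamma),\qquad y_\gamma:=-\sin\gamma\,\im u+y\cos\gamma,\qquad x_\gamma:=(u_\gamma,z),\\
G_{j,\gamma}(x,y)\ :=\ \im(u_\gamma)\,F_{j,\gamma}(x_\gamma).
\end{gather*}
The map $(x,y)\mapsto(x_\gamma,y_\gamma)$ is a rotation. Let $f:=\sum_{j,\gamma}\pm G_{j,\gamma}$, with signs as in \eqref{eq:signs}. This is a real form of degree $d+1$.

\emph{The uniform norm.} Let $(x,y)$ be a unit vector. Since $|x_\gamma|^2=1-y_\gamma^2$,
\begin{equation}\label{eq:G}
|G_{j,\gamma}(x,y)|\ \le\ (1+o(1))\,|\im u_\gamma|\,e^{-dy_\gamma^2/2}.
\end{equation}
Write $(\im u,y)=\pm r(\cos\gamma_0,\sin\gamma_0)$ with $r\geq0$ and $|\gamma_0|\le\pi/2$. Then the right side of \eqref{eq:G} is $(1+o(1))H(\gamma-\gamma_0)$. By Lemma~\ref{lem:fan}, $\sum_\gamma|G_{j,\gamma}(x,y)|\le1.1+o(1)$ for every $j$.

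We claim that $|G_{j,\gamma}(x,y)|>d^k\varepsilon$ implies $[x]\in\Omega_j(0)$. Under this assumption, \eqref{eq:G} gives $|y_\gamma|\le d^{-1/3}\le t_0/2$. Proposition~\ref{prop:cell}(ii) and Lemma~\ref{lem:cells} give $[x_\gamma]\in\Omega_j(t)$ with $t:=1-\cos\gamma+t_0$. In particular, $|z|/|x_\gamma|<(1-t)\delta$. From $\im u=\cos\gamma\,\im u_\gamma-y_\gamma\sin\gamma$ we obtain
\[
|u-u_\gamma|\le1-\cos\gamma+|y_\gamma|\le t,\qquad|x|\ge|x_\gamma|-|u-u_\gamma|\ge\cos\gamma-2|y_\gamma|\ge1-t.
\]
Therefore
\[
\dist([x],[x_\gamma])\ =\ \frac{|u-u_\gamma|\,|z|}{|x|\,|x_\gamma|}\ \le\ t\delta,
\]
and the claim follows from Lemma~\ref{lem:cells}. The sets $\Omega_j(0)$ are disjoint, and there are at most $d^{k+1}$ pairs $(j,\gamma)$. Hence
\[
\|f\|_\infty\ \le\ 1.1+o(1)+d^{2k+1}\varepsilon\ =\ 1.1+o(1).
\]

\emph{The Bombieri--Weyl norm.} By log-convexity, $\Gamma(t+\frac12)\le\sqrt t\,\Gamma(t)$ for $t>0$. This gives
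\[
\int_{-\pi/2}^{\pi/2}\cos^{4k}\gamma\,\mathrm d\gamma=\frac{\sqrt\pi\,\Gamma(2k+\frac12)}{\Gamma(2k+1)}\ge\sqrt{\frac{2\pi}{4k+1}}\qquad\text{and}\qquad\frac{\Gamma(k+\frac32)}{k!}\ge\sqrt{k+\tfrac12}.
\]
The integrand is nonincreasing in $|\gamma|$. So $[-\frac32,\frac32]$ carries at least the fraction $3/\pi$ of the integral, and
\[
\sum_{\gamma\in\mathcal G}\cos^{4k}\gamma\ \ge\ \frac3{\pi h}\sqrt{\frac{2\pi}{4k+1}}-O(1)\ =\ (1-o(1))\,\frac3\pi\sqrt{\frac d{4k+1}}.
\]
By orthogonal invariance, $\|G_{j,\gamma}\|=\|x_2F_{j,\gamma}\|$. Proposition~\ref{prop:w} below gives $w_{d+1,n}=(1+o(1))2^{d+1}d^{k+1/2}/\Gamma(k+\frac32)$. Combining these facts with Proposition~\ref{prop:cell}(iii) and \eqref{eq:totalmass}, we get
\[
\frac{\|f\|^2}{w_{d+1,n}}\ \ge\ (1-o(1))\,\frac3{8\pi\kappa}\,\frac{\Gamma(k+\frac32)}{k!\sqrt{4k+1}}\ \ge\ (1-o(1))\,\frac3{16\pi\kappa}.
\]
It remains to note that $1.1^2\cdot16\pi\kappa/3<31$.
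\end{proof}

\section{Lower bounds}\label{sec:lower}

The lower bound combines two classical facts, Bessel's inequality for Hermite polynomials and Banach's theorem. For $d=3$, the constant $2+(n-2)/d=(n+4)/3$ also appears in a sharp inequality of Tkachev for cubic forms \cite[Sect.~4]{Tkachev}.

\begin{prop}\label{prop:lower}
For all $d\ge1$ and $n\ge2$,
\[
\A(\Sym^d(\R^n))\ \ge\ w_{d-1,n}^{-1/2}\ =\ \sqrt{2+\frac{n-2}d}\ w_{d,n}^{-1/2}.
\]
\end{prop}

\begin{remark}
By \eqref{eq:w}, $w_{d-1,n}\le n^{d-1}$ and $w_{d-1,n}\le2^d\binom{d+n-1}d$. So Proposition~\ref{prop:lower} implies both lower bounds in \eqref{eq:KT}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $g=\sum g_\nu x^\nu$ be a real form of degree $m$, and let $X$ be a standard Gaussian vector in $\R^n$. The monic Hermite polynomials $\mathrm{He}_\nu(X)$ are orthogonal, with $\E\,\mathrm{He}_\nu(X)^2=\nu!$. For $|\nu|=m$, the coefficient of $\mathrm{He}_\nu$ in the expansion of $g$ is $g_\nu$. With $U$ uniform on the unit sphere, it follows that
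\[
m!\,\|g\|^2\ \le\ \E\,g(X)^2\ =\ \E|X|^{2m}\ \E\,g(U)^2\ =\ m!\,w_{m,n}\,\E\,g(U)^2.
\]
Let $f$ be the form of $T\in\Sym^d(\R^n)$. The forms $\partial_jf/d$ correspond to the slices of $T$. For unit vectors $x,v$ we have $\langle\nabla f(x),v\rangle=d\,\langle T,v\otimes x\otimes\dots\otimes x\rangle\le d\,\|T\|_\infty$. Hence
\[
\|T\|^2\ =\ \frac1{d^2}\sum_{j=1}^n\|\partial_jf\|^2\ \le\ \frac{w_{d-1,n}}{d^2}\,\E|\nabla f(U)|^2\ \le\ w_{d-1,n}\|T\|_\infty^2.
\]
Finally, $w_{d,n}/w_{d-1,n}=(2d+n-2)/d$.
\end{proof}

\section{Estimates for large \texorpdfstring{$d$}{d}}\label{sec:large}

\begin{prop}\label{prop:w}
For $d\ge n\ge2$ we have
\[
w_{d,n}\ =\ \frac{2^dd^{\frac n2-1}}{\Gamma(\frac n2)}\,e^{O(n^2/d)}.
\]
\end{prop}

\begin{proof}
We have $w_{d,n}=2^d\,\Gamma(d+\frac n2)/(\Gamma(\frac n2)\Gamma(d+1))$. On the interval $[d+1,d+\frac n2]$ the derivative of $\ln\Gamma$ equals $\ln d+O(n/d)$. Integrating gives the claim.
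\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in \eqref{eq:main} follows from Proposition~\ref{prop:lower}. Put $k=\lfloor n/2\rfloor-1$. If $d\ge C_0n^{11}$, then $k\le(d-1)^{1/11}$, and all the $o(1)$ terms of Section~\ref{sec:upper} are as small as we wish once $C_0$ is large. For even $n$ apply Proposition~\ref{prop:even} and use $2\kappa<3$. For odd $n$ apply Proposition~\ref{prop:odd} with $d-1$ in place of $d$. After enlarging $C_0$, \eqref{eq:asymptotic} follows from \eqref{eq:main} and Proposition~\ref{prop:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound is Proposition~\ref{prop:lower}. For $d\ge C_0n^{11}$ the upper bound follows from Theorem~\ref{thm:main}. For $d<C_0n^{11}$ we have $\ln d=O(\ln\min\{n,d\})$, and it follows from \eqref{eq:KT}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:theta}}

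Let $\tau=e^{i\pi/3}$ and $c=\sqrt{\pi/\im\tau}$, and put
\[
\theta_0(\xi)\ :=\ 3^{1/8}\,e^{\xi^2/2}\sum_{j\in\Z}e^{\pi i\tau j^2+2\pi ij\xi/c}.
\]
For $\xi=c(x+\tau y)$ with real $x,y$ we have
\[
G(x,y)\ :=\ |\theta_0(\xi)|^2e^{-|\xi|^2}\ =\ 3^{1/4}\Big|\sum_{j\in\Z}e^{\pi i\tau(j+y)^2+2\pi ijx}\Big|^2.
\]
This function is $\Z^2$-periodic. With $r:=e^{-\pi/\sqrt3}<0.1631$, its Fourier coefficient at $(p,q)\in\Z^2$ is the Gaussian integral
\[
3^{1/4}\int_\R e^{\pi i\tau(y+p)^2-\pi i\bar\tau y^2-2\pi iqy}\,\mathrm dy\ =\ (-1)^{pq}\,r^{p^2-pq+q^2}.
\]
In particular, $G$ has mean value $1$. It suffices to show that $G\le\kappa$, for then we can take $\theta=\theta_0/\sqrt\kappa$.

Put $X=2\pi x$, $Y=2\pi y$, $\omega=e^{iX}+e^{iY}-e^{-i(X+Y)}$ and $S=\re\omega$. Since $3-2S=|1-e^{iX}-e^{-iY}|^2$, we have $S\le3/2$. Group the Fourier series by $m=p^2-pq+q^2$. The terms with $m=1$ add up to $2rS$. Those with $m=3$ add up to
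\[
2r^3\big(\cos(2X+Y)+\cos(X+2Y)-\cos(X-Y)\big)\ =\ r^3(3-|\omega|^2)\ \le\ r^3(3-S^2).
\]
The values $m=2,5,6$ do not occur, $m=4$ occurs six times, and every $m\ge7$ occurs at most $6m$ times. As $2rS-r^3S^2$ increases for $S\le3/2$,
\[
G\ \le\ 1+3r+\tfrac34r^3+6r^4+\sum_{m\ge7}6mr^m\ <\ 1+0.4893+0.0033+0.0043+0.0002\ <\ \kappa.\qquad\qed
\]

\end{document}
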